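# Price of Anarchy of Simultaneous All-Pay Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

In a simultaneous all-pay auction, bidders place a separate bid on each item, each item goes to a highest bidder, and every bid is paid. The *price of anarchy* (PoA) is the fraction of optimal welfare that every equilibrium is guaranteed to retain. For fractionally subadditive (XOS) valuations, it was known to lie between $1/2$ and $1-1/e\approx0.632$ for Bayes–Nash equilibria, and between $0.549$ and $1-1/e$ for mixed Nash equilibria. We show that, for both equilibrium concepts, the PoA is exactly $5/9$ with two bidders and lies between $0.55528$ and $5/9=0.55555\ldots$ with any larger number. The guarantee comes from a deviation in which a bidder replays a simulated auction and raises the simulated prices to a floor. The matching example is an exact mixed equilibrium with two bidders and complete information. It follows that, for XOS bidders, all-pay auctions are strictly less efficient in the worst case than first-price auctions.

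## 1 Introduction

Suppose several firms compete for a collection of patents or contracts. Each firm decides how much to spend on each contest, the largest spender wins, and nobody recovers what they spent. The prizes may be substitutes, so the value of one depends on which others the firm obtains. The simultaneous all-pay auction is the standard model of this situation. Its equilibria are typically randomized, and a prize often goes to a firm that has little use for it.

How much welfare can be lost? For simultaneous *first-price* auctions with XOS bidders, every equilibrium retains $1-1/e$ of the optimum, and this is tight (Syrgkanis and Tardos, 2013; Christodoulou et al., 2016b). For all-pay auctions, the same two papers give a guarantee of $1/2$ and examples approaching $1-1/e$. Christodoulou et al. (2018) raised the guarantee to $1/1.82\approx0.549$ under complete information. These results left the constant open, including whether it differs from the first-price constant at all.

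In this paper, we close the gap for two bidders and reduce it to less than $0.0003$ in general. Part of our argument resembles the analysis of *competitive floors* by Trivedi et al. (2026). They let each bidder unilaterally raise its bid to a floor, sum the resulting inequalities, and use the number of competitors who clear the floor to control the distribution of the winning bid. Their floor is an assumption on values in a single-item first-price auction. Ours is a quantile of the equilibrium prices, so it exists in every instance.

**Contributions of this work.**

1. **Welfare guarantee (§3):** With independent XOS valuations, every Bayes–Nash equilibrium retains at least $0.55528$ of the optimal welfare, and at least $5/9$ if there are two bidders.
2. **Matching equilibria (§4):** Two bidders with complete information have exact mixed equilibria whose welfare ratio approaches $5/9$, under every tie-breaking rule.
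3. **Comparison of formats (§5):** Charging losers strictly lowers the worst-case welfare of item bidding with XOS valuations.

| Equilibrium concept | Previous range | Two bidders | Any $n\ge2$ |
|---|---|---|---|
| Mixed Nash | $[0.549,\ 1-1/e]$ | $5/9$ | $[0.55528,\ 5/9]$ |
| Bayes–Nash | $[1/2,\ 1-1/e]$ | $5/9$ | $[0.55528,\ 5/9]$ |

## 2 Preliminaries

There are $n\ge2$ bidders and $m$ items. For a vector $a\in\mathbb R_+^m$, write $a(S):=\sum_{j\in S}a_j$. A valuation $v$ is *XOS* if $v(S)=\max_a a(S)$, where $a$ ranges over finitely many nonnegative vectors called *clauses*. Every set $S$ then has a *supporting vector*: a vector $a\ge0$ that vanishes outside $S$, with $a(S)=v(S)$ and $a(T)\le v(T)$ for all $T$. We always take the lexicographically smallest one, which is a measurable choice.

Valuations $v_1,\dots,v_n$ are drawn independently from arbitrary distributions over XOS functions. Bidder $i$ observes $v_i$ and submits a possibly random bid vector $b_i\in\mathbb R_+^m$. Each item goes to a highest bidder. Ties are resolved by a fixed measurable rule that depends on the bids and may be randomized. If bidder $i$ wins $S_i$, its utility is $v_i(S_i)-\sum_jb_{ij}$.

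A strategy profile is a *Bayes–Nash equilibrium* (BNE) if no bidder can increase its expected utility by changing its strategy. A *mixed Nash equilibrium* (NE) is the special case of deterministic valuations.

### 2.1 Social welfare and the price of anarchy

Let $W:=\sum_iv_i(S_i)$, and let $\mathrm{OPT}$ be the largest welfare of any allocation. We assume $0<\mathbb E[\mathrm{OPT}]<\infty$ and define
$$
\mathrm{PoA}^{\mathrm{BNE}}_n:=\inf\frac{\mathbb E[W]}{\mathbb E[\mathrm{OPT}]},
$$
where the infimum is over all $n$-bidder instances and their equilibria. Restricting to deterministic valuations gives $\mathrm{PoA}^{\mathrm{NE}}_n$. Some authors use the reciprocal, in which case our interval is $[1.8,\,1.801]$.

Fix an equilibrium. Let $U_i$ be bidder $i$'s expected utility, $U:=\sum_iU_i$, and $R:=\sum_{i,j}\mathbb E[b_{ij}]$. Bidding zero guarantees nonnegative utility, so these quantities are finite, and $\mathbb E[W]=U+R$.

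## 3 All-pay auctions with XOS bidders

**Theorem 1.** *Every Bayes–Nash equilibrium satisfies $\mathbb E[W]\ge0.55528\,\mathbb E[\mathrm{OPT}]$. If $n=2$, it satisfies $\mathbb E[W]\ge\frac59\,\mathbb E[\mathrm{OPT}]$.*

This section states the two ingredients and explains their roles. Appendix B contains the proofs.

### 3.1 Three deviations

Let $p_{ij}:=\max_{k\ne i}b_{kj}$ be the *price* that bidder $i$ faces on item $j$, and let $G_{ij}$ be its distribution function. A bidder with a fixed value $a\ge0$ for this item could earn
$$
\pi_{ij}(a):=\sup_{y\ge0}\,\bigl(aG_{ij}(y)-y\bigr)\in[0,a].
$$
Let $o_i$ be the supporting vector of bidder $i$'s bundle in a measurably chosen optimal allocation. Let $a_i$ be the supporting vector of the bundle $S_i$ that it actually wins. Thus $\mathrm{OPT}=\sum_{i,j}o_{ij}$ and $W=\sum_{i,j}a_{ij}$.

**Lemma 2.** *In every equilibrium, every bidder $i$ satisfies*
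$$
U_i\ge\sum_j\mathbb E[\pi_{ij}(o_{ij})],\tag{1}
$$
$$
U_i\ge\sum_j\mathbb E[\pi_{ij}(a_{ij})],\tag{2}
$$
$$
\mathbb E\bigl[a_{ij}\mathbf 1\{p_{ij}>t\}\bigr]\ge\mathbb E[(b_{ij}-t)_+]\qquad\text{for all items }j\text{ and all }t\ge0.\tag{3}
$$

Inequality (1) is the usual deviation toward the optimal bundle. Inequality (2) comes from a *replay*: the bidder simulates the auction against imaginary rivals and then bids for the bundle it won in the simulation. Inequality (3) comes from capping one bid at $t$.

An informal calculation shows where $5/9$ comes from. Take an item with optimal value $1$. Suppose a single "blocker" bids on it with distribution function $A+y$ for $0\le y\le1-A$, while the other bidder almost always bids near zero. By (1), the item must account for utility at least $A$. It also produces revenue $(1-A)^2/2$. At $A=0$, the sum is the old guarantee of $1/2$.

By (3), however, the blocker pays $(1-A)^2/2$ only if it gets that much value in the rare cases where it meets competition. A replay collects the same value almost for free. If the utility $A$ comes from winning when the blocker bids zero, a replay also collects $A^2$ of that. Hence (2) requires $A\ge A^2+(1-A)^2/2$, or $A\ge1/3$. At $A=1/3$, the welfare is $1/3+2/9=5/9$.

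### 3.2 Replaying prices above a floor

To handle arbitrary bid distributions, fix $\theta:=0.37$ and give item $j$ the score
$$
Q_j:=(3+\theta)\sum_i\mathbb E[b_{ij}]+\sum_i\mathbb E\bigl[\pi_{ij}(a_{ij})-\theta a_{ij}\bigr].
$$
Put $\gamma_2:=5/3$, and for $n\ge3$ put $\gamma_n:=\frac53-\frac35(\theta-\frac13)^2=1.66586$.

**Proposition 3.** *In every equilibrium, for every item $j$, bidder $i$ and number $o\ge0$,*
$$
Q_j+(2+\theta)\,\pi_{ij}(o)\ge\gamma_n\,o.
$$

The difficulty is that $a_{ij}$ can be strongly correlated with $p_{ij}$, because a rival's bid on one item may determine which other items bidder $i$ wins. Inequality (3) still controls $\mathbb E[a_{ij}\varphi(p_{ij})]$, provided $\varphi$ is nonnegative and nondecreasing. Bidding the simulated price in the replay gives $a_{ij}$ the coefficient $G_{ij}(p_{ij})-\theta$ in the score, which may be negative. We therefore raise the simulated price to a floor, the $\theta$-quantile of $G_{ij}$. When even the bidder's own bid is below the floor, we use a cheaper bound from convex duality. After summing over bidders, we pay for the floors by counting the bids above each level.

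## 4 Equilibria that match the guarantee

**Theorem 4.** *For every $\varepsilon>0$ and $n\ge2$, there are deterministic XOS valuations and a mixed strategy profile that is a Nash equilibrium under every tie-breaking rule and satisfies $\mathbb E[W]\le(\frac59+\varepsilon)\,\mathrm{OPT}$. Only two bidders have nonzero valuations.*

The construction, given in Appendix C, realizes the calculation of §3.1. Each of two bidders wants half of the items and blocks the other half. On the half it wants, a bidder usually bids near zero and occasionally places a larger probing bid. The blocker values precisely the items that are being probed. It does not know which these are, so it is willing to bid on all of them.

A blocker could instead guess the probed items and bid only on those. To prevent this, each clause ties a set of probed items to the set of items that the rival leaves unblocked in the same random state. A wrong guess then forfeits more than it saves.

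**Corollary 5.** *We have $\mathrm{PoA}^{\mathrm{BNE}}_2=\mathrm{PoA}^{\mathrm{NE}}_2=5/9$. For every $n\ge3$,*
$$
0.55528\le\mathrm{PoA}^{\mathrm{BNE}}_n\le\mathrm{PoA}^{\mathrm{NE}}_n\le5/9.
$$

## 5 On implications for auction design

**Charging losers.** For subadditive valuations, simultaneous first-price and all-pay auctions have the same PoA of $1/2$ (Feldman et al., 2013; Christodoulou et al., 2016b). For XOS valuations they differ. First-price auctions guarantee about $63.2\%$ of the optimum, whereas all-pay auctions can fall to about $55.6\%$ with only two bidders.

**Private information.** With two bidders, independent private valuations have the same worst case as complete information. With more bidders, the two worst cases differ by less than $0.0003$.

**Learning.** Coarse correlated equilibria of all-pay auctions can have welfare ratio approaching $1/2$, even with one item (Kroll et al., 2026, Theorem C.6). Theorem 1 therefore does not extend to arbitrary no-regret play, and no standard smoothness argument can prove it.

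## 6 Related work

Christodoulou et al. (2016a) began the study of the Bayesian PoA of item bidding. The deviation behind (1), including the resampling of rivals' valuations, is standard in this literature (Syrgkanis and Tardos, 2013; Roughgarden et al., 2017). The closest work is that of Christodoulou et al. (2018), who obtain their bound of $1/1.82$ by combining (1) with first-order conditions on individual bids. Our inequality (3) plays the role of those conditions. Their argument factors an item's expected contribution into a marginal value and a winning probability. We use no such factorization, since the two can be dependent. They also show that the single-item PoA under complete information is about $1/1.185$. For Bayes–Nash equilibria with arbitrary independent priors, we know of no earlier guarantee above $1/2$, even for one item.

Like Trivedi et al. (2026), we anchor deviations at a floor, sum them over bidders, and count competitors level by level. Deviations that raise all low bids to a common level appear earlier in Bergemann et al. (2017). Bidding a sample of the rivals' prices is due to Feldman et al. (2013), who aim such bids at the optimal bundle. Our replay aims them at the bundle won in the same sample, which preserves the correlation between prices and clauses. For single-item first-price auctions, Hoy et al. (2018) and Jin and Lu (2023) also use independence to go beyond smoothness.

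## 7 Conclusion

With XOS bidders, simultaneous all-pay auctions retain $5/9$ of the optimal welfare in the worst case for two bidders, and within $0.0003$ of that for any larger number. One constraint drives both the guarantee and the example: a bidder who pays for rarely contested items must not prefer a replay of a simulated outcome.

## A Limitations and future work

For $n\ge3$, we determine the PoA only to within $0.0003$, and we do not claim that it equals $5/9$. The construction uses general XOS clauses. Theorem 1 also covers submodular valuations and single-item auctions, but the tight Bayesian constants for these classes remain open. Finally, the guarantee requires valuations to be independent across bidders.

## B Proofs for the welfare guarantee

Throughout this section, we fix an equilibrium.

### B.1 The three deviations

*Proof of Lemma 2.* Let $y\ge0$ be an integrable random vector such that $(v_i,y)$ is independent of $b_{-i}$. Bidder $i$ can draw $y$ from its conditional law given $v_i$ and add $\eta>0$ to each coordinate. It then wins every item with $p_{ij}\le y_j$. Since $v_i$ is monotone, letting $\eta\downarrow0$ gives
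$$
U_i\ge\mathbb E\Bigl[v_i(\{j:p_{ij}\le y_j\})-\sum_jy_j\Bigr].\tag{4}
$$

Now let $\alpha\ge0$ be a random vector with $\alpha(T)\le v_i(T)$ for all $T$, such that $(v_i,\alpha)$ is independent of $b_{-i}$. Fix $\eta>0$ and an enumeration of the nonnegative rationals. Let $y_j$ be the first one satisfying
$$
\alpha_jG_{ij}(y_j)-y_j\ge\pi_{ij}(\alpha_j)-\eta.
$$
It exists by right continuity of $G_{ij}$, and it is integrable because $y_j\le\alpha_j+\eta$. Applying (4) and letting $\eta\downarrow0$ yields $U_i\ge\sum_j\mathbb E[\pi_{ij}(\alpha_j)]$.

For (1), draw an independent copy $v'_{-i}$ of the rivals' valuations. Let $\alpha$ support bidder $i$'s optimal bundle under $(v_i,v'_{-i})$. By independence, $\alpha$ has the law of $o_i$.

For (2), draw an independent copy $b'_{-i}$ of the rivals' bids and of the tie-breaking randomness. Let $\alpha$ support the bundle that $b_i$ wins against $b'_{-i}$. Since $(v_i,b_i)$ is independent of $b_{-i}$, this $\alpha$ has the law of $a_i$.

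For (3), let $y$ equal $b_i$ except that $y_j=\min\{b_{ij},t\}$. The set in (4) contains $S_i\setminus\{j\}$, and it contains all of $S_i$ when $p_{ij}\le t$. Its value is therefore at least $v_i(S_i)-a_{ij}\mathbf 1\{p_{ij}>t\}$. The payment falls by $(b_{ij}-t)_+$, so (4) gives (3). ∎

### B.2 Reduction to bid distributions

Fix an item and drop the index $j$. Let $H_i$ be the distribution function of $b_i$, and put $u_i:=1-H_i$ and $F:=\prod_iH_i$. Bids are independent across bidders, so $G_i=\prod_{k\ne i}H_k$. Define
$$
\Gamma:=\begin{cases}\min\{H_1,H_2\}&\text{if }n=2,\\ F&\text{if }n\ge3.\end{cases}
$$
In both cases $F\le\Gamma\le G_i$ for all $i$. For $a\ge0$ and $0\le x<1$, let
$$
\pi(a):=\sup_{y\ge0}\bigl(a\Gamma(y)-y\bigr),\qquad\psi(x):=\sup_{a\ge0}\bigl(ax-\pi(a)\bigr).
$$
Then $0\le\pi\le\pi_i$ for all $i$, and
$$
\psi(x)\le y\quad\text{whenever }y\ge0\text{ and }\Gamma(y)\ge x.\tag{5}
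$$
The function $\psi$ is finite, convex and nondecreasing, with $\psi(0)=0$. Hence there is a nonnegative measure $\rho$ on $[0,1)$ such that
$$
\psi(x)=\int(x-k)_+\,d\rho(k).\tag{6}
$$
The first lemma uses this representation to reduce Proposition 3 to inequalities in the single variable $k$.

**Lemma B.1.** *(i) If $\omega:[0,1]\to\mathbb R_+$ is continuous and nonincreasing with $\omega(1)=0$, then*
$$
\int_0^\infty\omega(\Gamma(t))\,dt\ge\int\Bigl(\int_k^1\omega(x)\,dx\Bigr)d\rho(k).
$$
*(ii) If $0<\gamma<2+\theta$ and $Q\ge\int(\gamma-(2+\theta)k)_+\,d\rho(k)$, then $Q+(2+\theta)\pi_i(o)\ge\gamma o$ for all $i$ and all $o\ge0$.*

*Proof.* For (i), write $\omega(z)=\nu((z,1))$ for a finite atomless measure $\nu$ on $(0,1)$. By (5), the set $\{t\ge0:\Gamma(t)<x\}$ has length at least $\psi(x)$. By Fubini's theorem, the left side is at least $\int\psi\,d\nu$. Now use (6) and the identity $\int(x-k)_+\,d\nu(x)=\int_k^1\omega$.

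For (ii), the hypothesis says $Q\ge(2+\theta)\psi(\gamma/(2+\theta))$. By the definition of $\psi$, this is at least $\gamma o-(2+\theta)\pi(o)$, and $\pi\le\pi_i$. ∎

Bidder $i$'s *floor* is $c_i:=\min\{t\ge0:G_i(t)\ge\theta\}$. Call $i$ *strong at $t$* if $t\ge c_i$, and *weak at $t$* otherwise. Thus $i$ is weak exactly when $G_i(t)<\theta$. Let $i^*$ be the winner, let $Z:=\{b_{i^*}<c_{i^*}\}$, and let $w:=\mathbb P(Z)$. Suppressing the argument $t$ on the right, define
$$
D(t):=\sum_{i\text{ strong}}u_i(3+2G_i)+(3+\theta)\sum_{i\text{ weak}}u_i-(1-F).\tag{7}
$$

**Lemma B.2.** *We have $w\le\theta$ and*
$$
Q\ge\int_0^\infty\bigl[D(t)+(w-F(t))_+\bigr]dt-w\,\psi(\theta).
$$

*Proof.* Let $k$ be a bidder with the largest floor. On $Z$ every bid is below $c_k$, so $w\le\mathbb P(p_k<c_k)\le\theta$.

Put $\varphi_i:=(G_i-\theta)_+$. Let $C:=\max\{p_{i^*},c_{i^*}\}$ outside $Z$, and $C:=0$ on $Z$. A losing bidder has $a_i=0$ and $\pi_i(a_i)=0$. For the winner $i=i^*$ there are two cases.

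- Outside $Z$, the bid $y=C$ shows that $\pi_i(a_i)-\theta a_i\ge a_i\varphi_i(p_i)-C$.
- On $Z$, we have $p_i\le b_i<c_i$, so $\varphi_i(p_i)=0$. Also $\pi_i(a_i)-\theta a_i\ge\pi(a_i)-\theta a_i\ge-\psi(\theta)$.

Consequently,
$$
\sum_i\mathbb E[\pi_i(a_i)-\theta a_i]\ge\sum_i\mathbb E[a_i\varphi_i(p_i)]-\mathbb E[C]-w\psi(\theta).\tag{8}
$$

Each nonempty level set $\{t\ge0:\varphi_i(t)>z\}$ is a half-line. Applying (3) at its left endpoint gives
$$
\mathbb E\bigl[a_i\mathbf 1\{\varphi_i(p_i)>z\}\bigr]\ge\int_0^\infty u_i(t)\,\mathbf 1\{\varphi_i(t)>z\}\,dt.
$$
Integrating over $z\ge0$, we obtain
$$
\mathbb E[a_i\varphi_i(p_i)]\ge\int_0^\infty u_i\varphi_i\,dt.\tag{9}
$$

Next, fix $t\ge0$. The following events are pairwise disjoint:

- the event $\{C>t\}$;
- the event $Z\cup\{\max_ib_i\le t\}$;
- for each strong $i$, the event $\{p_i\le t<b_i\}$.

The first two are disjoint because $C=0$ on $Z$ and $C\le b_{i^*}$ always. In an event of the third kind, $i$ is the unique highest bidder and $\max\{p_i,c_i\}\le t<b_i$, which excludes all the others. Therefore
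$$
\mathbb P(C>t)\le1-F-(w-F)_+-\sum_{i\text{ strong}}u_iG_i.\tag{10}
$$
Substitute (8)–(10) into the definition of $Q$, using $\mathbb E[b_i]=\int_0^\infty u_i\,dt$ and $\mathbb E[C]=\int_0^\infty\mathbb P(C>t)\,dt$. ∎

We will use a second expression for $D$. Let $N$ be the number of bids above $t$. Then $\sum_iu_i=\mathbb E[N]$, $\sum_iu_iG_i=\mathbb P(N=1)$ and $1-F=\mathbb P(N\ge1)$. So (7) becomes
$$
D=4(1-F)+\mathbb E[(3N-5)_+]-\sum_{i\text{ weak}}u_i(2G_i-\theta).\tag{11}
$$
We also record two elementary facts, valid for all $k$:
$$
2(1-k)^2-k(\theta-k)+(2+\theta)k=\tfrac53+3\bigl(k-\tfrac13\bigr)^2,\tag{12}
$$
$$
2(1-k)^2+(2+\theta)k\ge(2+\theta)-\tfrac18(2+\theta)^2=1.6678875>\tfrac53.\tag{13}
$$

### B.3 Two bidders

*Proof of Proposition 3 for $n=2$.* Here $G_1=H_2$ and $G_2=H_1$. Number the bidders so that $c_1\le c_2$. Define
$$
Y:=\max\{b_2,c_1\}\,\mathbf 1\{b_2<c_2\},\qquad q:=\min\{\theta,\Gamma(Y)\}.
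$$
By (5), $\psi(q)\le Y$.

We first show that $w\le\mathbb E[q]$. Whichever bidder wins, $Z$ implies $b_2<c_2$, $b_1<c_2$ and $b_1\le Y$. Since $\mathbb P(b_1<c_2)\le\theta$, the conditional probability of $Z$ given a bid $b_2<c_2$ is at most $\min\{\theta,H_1(Y)\}$. This equals $q$, because $Y\ge c_1$ implies $H_2(Y)\ge\theta$.

Next, we claim that for all $t\ge0$,
$$
D(t)\ge4(1-\Gamma(t))+\theta\,\mathbb P(Y>t).\tag{14}
$$

- If $t\ge c_2$, nobody is weak and $\mathbb P(Y>t)=0$. The claim follows from (11) and $F\le\Gamma$.
- If $c_1\le t<c_2$, only bidder 2 is weak. Then $\Gamma=H_1=G_2$, $F=\Gamma(1-u_2)$ and $\mathbb E[(3N-5)_+]=(1-\Gamma)u_2$. Equation (11) gives $D=4(1-\Gamma)+u_2(1+\theta+\Gamma)$, while $\mathbb P(Y>t)\le u_2$.
- If $t<c_1$, both bidders are weak. The larger of $u_1,u_2$ is $1-\Gamma$, and the smaller exceeds $1-\theta$. Equation (7) gives
$$
D\ge(3+\theta)\bigl[(1-\Gamma)+(1-\theta)\bigr]-1\ge4(1-\Gamma)+(2+\theta)(1-\theta)-1,
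$$
and $(2+\theta)(1-\theta)-1=0.4931>\theta$.

Combining Lemma B.2, inequality (14), and Lemma B.1(i) with $\omega(x)=4(1-x)$ gives
$$
Q\ge\int2(1-k)^2\,d\rho(k)+\mathbb E\bigl[\theta\psi(q)-q\psi(\theta)\bigr].
$$
Since $q\le k+(q-k)_+$, we have $q(\theta-k)_+\le k(\theta-k)_++\theta(q-k)_+$. By (6),
$$
Q\ge\int\bigl[2(1-k)^2-k(\theta-k)_+\bigr]d\rho(k).
$$
The integrand is nonnegative, since for $k\le\theta$ it is at least $2(1-\theta)^2-\theta^2>0$. It is also at least $\frac53-(2+\theta)k$, by (12) for $k\le\theta$ and by (13) for $k\ge\theta$. Lemma B.1(ii) completes the proof. ∎

### B.4 Any number of bidders

With many bidders, several may be weak at once. The next lemma shows that the competition term in (11) pays for them, unless $D$ is already large.

**Lemma B.3.** *For every $t\ge0$, $D(t)\ge\min\{4(1-F(t)),\,2.8\}$.*

*Proof.* Let $s:=\sum_{i\text{ weak}}u_i$. Weak bidders have $G_i<\theta$, so (11) gives
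$$
D\ge4(1-F)+\mathbb E[(3N-5)_+]-\theta s.\tag{15}
$$

Suppose first that $F<1/4$. Since $(3N-5)_+\ge\frac N2\mathbf 1\{N\ge2\}$,
$$
\mathbb E[(3N-5)_+]\ge\tfrac12\sum_iu_i(1-G_i)\ge0.315\,s.
$$
Thus $D\ge3-0.055s$, which exceeds $2.8$ if $s\le2$. If $s>2$, then (7) gives $D\ge3s-1>2.8$.

Now suppose $F\ge1/4$. Every weak bidder has $H_i=F/G_i>1/(4\theta)>2/3$, so $u_i<1/3$. For weak $i$, let $E_i$ be the event that exactly one weak bidder other than $i$ bids above $t$. Put $s':=s-u_i$. Then
$$
\mathbb P(E_i)\le\sum_{k\text{ weak},\,k\ne i}u_k\,e^{-(s'-u_k)}\le s'e^{-s'+1/3}\le e^{-2/3}<0.52.
$$
On every bid profile,
$$
(3N-5)_+\ge\sum_{i\text{ weak}}\mathbf 1\{b_i>t\}\Bigl(\mathbf 1\{p_i>t\}-\tfrac12\mathbf 1_{E_i}\Bigr).
$$
Indeed, the right side is zero if $N\le1$, at most one if $N=2$, and at most $N\le3N-5$ if $N\ge3$. Taking expectations and using independence,
$$
\mathbb E[(3N-5)_+]\ge\sum_{i\text{ weak}}u_i(1-G_i-0.26)\ge0.37\,s=\theta s.
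$$
So (15) gives $D\ge4(1-F)$. ∎

*Proof of Proposition 3 for $n\ge3$.* Here $\Gamma=F$. Let
$$
\omega(x):=\min\{4(1-x),2.8\}+(w-x)_+,\qquad r(k):=\int_k^1\omega(x)\,dx-w(\theta-k)_+.
$$
Lemmas B.2, B.3 and B.1(i), together with (6), give $Q\ge\int r\,d\rho$. We have $r\ge0$, since $r(k)\ge2(1-\theta)^2-\theta^2$ for $k\le\theta$. By Lemma B.1(ii), it remains to show that $h(k):=r(k)+(2+\theta)k\ge\gamma_n$.

For $k\ge\theta$, this follows from (13), because $w\le\theta$ gives $r(k)=2(1-k)^2$.

For $0.3\le k\le\theta$, we have $\int_k^1\omega=2(1-k)^2+\frac12(w-k)_+^2$. Also,
$$
w(\theta-k)\le k(\theta-k)+(w-k)_+(\theta-k)\le k(\theta-k)+\tfrac12(w-k)_+^2+\tfrac12(\theta-k)^2.
$$
Put $x:=k-\frac13$ and $\delta:=\theta-\frac13$. By (12),
$$
h(k)\ge\tfrac53+3x^2-\tfrac12(\delta-x)^2=\tfrac53+\tfrac52\bigl(x+\tfrac\delta5\bigr)^2-\tfrac35\delta^2\ge\gamma_n.
$$

For $k<0.3$, we have $h'(k)=-\omega(k)+w+2+\theta\le-2.8+2.74<0$. Hence $h(k)\ge h(0.3)\ge\gamma_n$. ∎

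### B.5 Proof of Theorem 1

For each item $j$, at most one of the numbers $o_{ij}$ is nonzero. Proposition 3 therefore gives, for every valuation profile,
$$
Q_j+(2+\theta)\sum_i\pi_{ij}(o_{ij})\ge\gamma_n\sum_io_{ij}.
$$
Take expectations and sum over items. By (2), $\sum_jQ_j\le(3+\theta)R+U-\theta\,\mathbb E[W]$. Together with (1), this yields
$$
\gamma_n\,\mathbb E[\mathrm{OPT}]\le(3+\theta)R+U-\theta\,\mathbb E[W]+(2+\theta)U=3\,\mathbb E[W].
$$
Finally, $\gamma_2/3=5/9$, and $\gamma_n/3>0.55528$ for all $n$. ∎

## C Proofs for the matching equilibria

### C.1 The instance

Fix a rational $\beta\in(0,2/3)$ and put $A:=1-\beta$. Then $A-A^2=A\beta>\beta^2/2$. Choose an integer $L$ such that $\ell:=\beta L$ is an integer and
$$
A^2+\beta^2/2+3/L\le A.\tag{16}
$$
Arbitrarily large values of $L$ qualify. Let $J_0:=\{0\}$, and let $J_z:=\bigl(\frac{z-1}L,\frac zL\bigr)$ for each *label* $z\in\{1,\dots,\ell\}$.

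**Items.** There are $L^2$ *states*.

- A *blocking pattern* is a map $f$ from states to $\{0,\dots,\ell\}$ that takes each positive value exactly $L$ times. It is zero on a fraction $A$ of the states.
- A *probing pattern* is a map $g$ from states to $\{1,\dots,\ell\}$ that takes each value $z\ge2$ exactly once.

Let $\kappa_z>0$ be the fraction of states on which a probing pattern equals $z$. In particular, $\kappa_1\ge1-1/L$. The items form two disjoint sets $I_1$ and $I_2$, each a copy of the set of all pairs $(f,g)$. Write $M:=|I_1|=|I_2|$.

For a uniformly random item of $I_i$, the patterns $f$ and $g$ are independent. At any fixed state, $f$ equals each positive label with probability $1/L$, and $g$ equals $z$ with probability $\kappa_z$. At two distinct states, the values of $f$ are sampled without replacement, so both are zero with probability at most $A^2$.

**Strategies.** Each bidder $i\in\{1,2\}$ draws a uniform state $\sigma$. It bids uniformly in $J_{g(\sigma)}$ on each $(f,g)\in I_i$, and uniformly in $J_{f(\sigma)}$ on each $(f,g)\in I_{3-i}$.

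**Valuations.** Fix bidder $i$. For each state $\tau$ of its rival, define a vector $e^\tau$ on items $j=(f,g)$ by
$$
e^\tau_j:=\begin{cases}\mathbf 1\{f(\tau)\ge1\}&\text{if }j\in I_i,\\[2pt] 1/(L\kappa_{g(\tau)})&\text{if }j\in I_{3-i}.\end{cases}
$$
The clauses of $v_i$ are the indicator vector $a^0$ of $I_i$ and, for every pair of states $(\sigma,\tau)$, the vector
$$
a^{\sigma,\tau}_j:=\begin{cases}\mathbf 1\{f(\tau)\le g(\sigma)\}&\text{if }j\in I_i,\\[2pt] e^\tau_j\,\mathbf 1\{g(\tau)\le f(\sigma)\}&\text{if }j\in I_{3-i}.\end{cases}
$$

### C.2 Verifying the equilibrium

The weights $e^\tau$ are chosen so that every bid up to $\beta$ exactly pays for itself.

**Lemma C.1.** *Let $\tau$ be the rival's random state. For every item $j$ and every $y\ge0$,*
$$
\mathbb E\bigl[e^\tau_j\mathbf 1\{p_{ij}<y\}\bigr]=\mathbb E\bigl[e^\tau_j\mathbf 1\{p_{ij}\le y\}\bigr]=\min\{y,\beta\}.
$$

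*Proof.* If the rival bids zero, then $e^\tau_j=0$. For each $z\in\{1,\dots,\ell\}$, the probability that the rival uses label $z$, multiplied by the corresponding weight, is $1/L$. Given that label, the price is uniform on $J_z$, which has length $1/L$. ∎

The next lemma says that no clause exceeds these weights by more than $AM$ in total.

**Lemma C.2.** *For every state $\tau$ and every set $S$ of items, $v_i(S)\le AM+e^\tau(S)$.*

*Proof.* It suffices to show that $\sum_j(a_j-e^\tau_j)_+\le AM$ for every clause $a$. On $I_i$, the summand equals $a_j\mathbf 1\{f(\tau)=0\}$.

If $a=a^0$ or $a=a^{\sigma,\tau}$, then $I_i$ contributes $AM$ and $I_{3-i}$ contributes zero.

Otherwise $a=a^{\sigma,\tau'}$ with $\tau'\ne\tau$. An item of $I_i$ contributes only if $f(\tau)=0$ and $f(\tau')\le g(\sigma)$. This requires $f(\tau)=f(\tau')=0$, or $f(\tau')=1$, or $g(\sigma)\ge2$. So $I_i$ contributes at most $M(A^2+2/L)$. The contribution of $I_{3-i}$ is at most
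$$
a(I_{3-i})=M\sum_{z=1}^{\ell}\kappa_z\cdot\frac1{L\kappa_z}\cdot\frac{\ell-z+1}L=M\,\frac{\ell(\ell+1)}{2L^2}\le M\Bigl(\frac{\beta^2}2+\frac1L\Bigr).
$$
By (16), the total is at most $AM$. ∎

*Proof of Theorem 4.* Suppose bidder $i$ submits an arbitrary bid vector $y$. Under any tie-breaking rule, it wins only items with $p_{ij}\le y_j$. By Lemmas C.1 and C.2, its expected utility is at most
$$
AM+\sum_j\bigl(\min\{y_j,\beta\}-y_j\bigr)\le AM.
$$

Now suppose it follows its prescribed strategy, with own state $\sigma$ and rival state $\tau$. Its bids on $I_i$ are positive, so it wins all $AM$ items of $I_i$ with $f(\tau)=0$. On these items, $a^{\sigma,\tau}_j=1$ and $e^\tau_j=0$. On every other item that it wins, the rival's label is positive and at most its own, so $a^{\sigma,\tau}_j=e^\tau_j$. Hence
$$
v_i(S_i)\ge a^{\sigma,\tau}(S_i)=AM+e^\tau(S_i).
$$
Its bids are at most $\beta$ and are independent of the rival's state and bids. Lemma C.1 therefore gives $\mathbb E[e^\tau(S_i)]=\sum_j\mathbb E[b_{ij}]$. The prescribed strategy thus attains the largest possible utility $AM$, and the profile is a Nash equilibrium.

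On each item, the expected blocking bid is $\beta^2/2$. The expected probing bid is at most $1/L+(1-\kappa_1)\le2/L$. Since $\mathbb E[W]=U+R$,
$$
\mathbb E[W]\le2M\Bigl(A+\frac{\beta^2}2+\frac2L\Bigr).
$$
Giving $I_i$ to bidder $i$ shows that $\mathrm{OPT}\ge2M$. The welfare ratio is therefore at most $1-\beta+\beta^2/2+2/L$. Taking $\beta$ close to $2/3$ and then $L$ large makes this at most $5/9+\varepsilon$.

For $n>2$, add bidders who have zero valuations and bid zero. They cannot gain by deviating, and they do not change the prices faced by the first two bidders. ∎
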